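\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bx}{{\boldsymbol x}}\newcommand{\bp}{{\boldsymbol p}}\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\cP}{{\mathcal P}}\newcommand{\cT}{{\mathcal T}}
\newcommand{\wt}{\operatorname{wt}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RB}{\operatorname{RB}}\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Two-parameter refined tropical enumerative invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct tropical enumerative invariants of toric surfaces that are Laurent polynomials in two parameters. They are defined for every degree and genus and for any number of markings on edges and at vertices, and they count plane tropical curves through an arbitrary generic configuration of points. Setting the second parameter to $1$ recovers the Block--G\"ottsche invariants, the rational invariants of G\"ottsche and Schroeter, and the elliptic invariants of Schroeter and Shustin. Weights of the shape that we use admit no third parameter.
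\end{abstract}

\tableofcontents

\section{Introduction}

Block and G\"ottsche \cite{BG} deformed Mikhalkin's multiplicities \cite{Mi} of plane tropical curves by a parameter $y$. Itenberg and Mikhalkin \cite{IM} proved that the resulting count does not depend on the point constraints. For rational curves, G\"ottsche and Schroeter \cite{GS} allowed marked trivalent vertices (refined broccoli invariants), and Blechman and Shustin \cite{BlS} allowed marked vertices of any valency. The main theorem of Schroeter and Shustin \cite{SS} extends the refined broccoli invariant to genus one.

Shustin and Sinichkin \cite{SSi} treated any genus, provided that there is only one marked vertex or that the points are in Mikhalkin position. M\'evel \cite{Me} obtained invariants of any genus from floor diagrams, and \cite{SSi2} treats multiple constraints on the toric boundary. All these invariants depend on the single parameter $y$.

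The {\bf main goal} here is to show that the count of \cite{SS} admits a second parameter, with no restriction on the genus, the markings or the generic configuration. We use variables $a,b,c$ with $abc=1$, where $y=a^2$. The {\bf main results} are as follows.
\begin{itemize}
\item If each point of the configuration is colored by $a$, $b$ or $c$, then an explicitly weighted count of the regular tropical curves through these points does not depend on their position. It is a Laurent polynomial, and it is equivariant under permutations of $a,b,c$ (Theorem \ref{t1}).
\item Divided differences of these counts give two-parameter broccoli invariants in every genus. At $c=1$ they specialize to the invariants of \cite{BG,GS,SS} (Theorem \ref{t2}).
\item For primitive degrees, the invariants have integer coefficients and are computed by constant terms of explicit difference operators (Proposition \ref{palg}).
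\item Among weights of the same shape, ours are the only ones that give invariants (Proposition \ref{prigid}).
\end{itemize}

We count more curves than \cite{SS,SSi} do: both marked and unmarked vertices may have high valency. In the appendix of \cite{SSi} it is shown that the counts considered there cannot be made locally invariant once the genus and the number of marked vertices both exceed one. We work with a different set of curves and assert only the invariance of the total.

The proof does not list degenerations. It writes the count as a constant term in a quantum torus and shows that moving the points acts by conjugation. We use the wall-crossing structures of Kontsevich and Soibelman, together with their idea of constructing them along a flow \cite{KS}. The passage from scattering to tropical trees follows \cite{GPS,FS,Ma}. Relations (\ref{erel}) are those of the elliptic Hall algebra \cite{BuS}, and the elements $R_u$ below are the slope factors of its $R$-matrix \cite{Ne}. Zenkevich \cite{Ze} proposed, on physical grounds, that twists of the coproduct of this algebra govern the wall-crossing of string networks. We prove all the algebraic facts that we need.

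We do not know an algebro-geometric meaning of the second parameter. For genus $g\ge2$, we also do not compare the specialization $c=1$ with the invariants of \cite{SSi,Me}.

\section{Plane marked tropical curves}

\subsection{Regular curves and their branches}
We write $u\wedge v$ for the determinant and $\wt(v)$ for the lattice length. A {\it degree} is a sequence $\Delta=(v_1,\dots,v_r)$ in $\Z^2\setminus\{0\}$ with zero sum, and $|\Delta|=r$. It is {\it primitive} if all $v_j$ are primitive.

A {\it marked curve} $C=(\overline\Gamma,\bp,h)$ of degree $\Delta$ consists of the following data.
\begin{itemize}
\item $\overline\Gamma$ is a finite connected graph with distinct {\it marked vertices} $p_1,\dots,p_n$ and {\it vertices at infinity} $\infty_1,\dots,\infty_r$. Removing the latter leaves a metric graph $\Gamma$ whose noncompact edges, the {\it ends}, are rays.
\item $h:\Gamma\to\R^2$ is affine on each edge, with a nonzero integral directing vector, and is balanced at each vertex. The lattice length of the directing vector of $E$ is denoted by $\wt(E)$. At each unmarked vertex of $\Gamma$ the directing vectors span $\R^2$.
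\item The directing vectors of the ends incident to $\infty_j$ are positive multiples of $v_j$ with sum $v_j$.
\end{itemize}
Thus $\infty_j$ is univalent if $v_j$ is primitive. A marked point on an edge is regarded as a bivalent marked vertex. Isomorphisms preserve $h$ and every $p_i$ and $\infty_j$.

The curve is {\it regular} if each component of $\overline\Gamma\setminus\bp$ is simply connected and contains exactly one vertex at infinity. If $k_i$ is the valency of $p_i$, the Euler characteristic then gives
\begin{equation}\label{eeuler}
\sum_{i=1}^n(k_i-1)=|\Delta|+b_1(\overline\Gamma)-1 .
\end{equation}
Suppose that $h(\bp)=\bx=(x_1,\dots,x_n)$. Complete a component of $\overline\Gamma\setminus\bp$ by a separate {\it leaf} on each cut edge. The result is a tree with one vertex at infinity, whose leaves are mapped to points of $\bx$ and whose other vertices satisfy the conditions above. We call any such tree a {\it branch over} $\bx$, and orient it towards infinity.

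\subsection{Charges and fluxes}
Let $I$ be a finite set and let $X$ be the space of configurations $\bx=(x_i)_{i\in I}$ of distinct points in $\R^2$. A {\it charge} is a nonzero collection $\gamma=(w_i)\in(\Z^2)^I$ with $\sum w_i=0$. It is a {\it pair charge} if exactly two of the $w_i$ are nonzero. Its {\it moment}, and its {\it flux} out of a half-plane $H=\{\ell<t\}$ with $\ell$ linear, are
$$M_\gamma(\bx)=\sum_ix_i\wedge w_i,\qquad \phi_H(\gamma,\bx)=\sum_{x_i\in H}\ell(w_i).$$
Put $X_\gamma=\{\bx\in X:M_\gamma(\bx)=0\}$. We call $\gamma$ {\it admissible at} $\bx$ if $\bx\in X_\gamma$ and all fluxes are nonnegative. For example, a pair charge with $w_i=-w_j$ is admissible exactly when $x_j-x_i\in\R_{>0}w_i$. A {\it summand} of $\gamma$ at $\bx$ is a charge $\delta=(\delta_i)$ such that $\delta$ and $\gamma-\delta$ are both admissible charges at $\bx$. Finally, set
$$\Phi(\gamma,\bx)=\sum_{i<j}(w_i-w_j)\cdot\frac{x_j-x_i}{|x_j-x_i|}.$$

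\begin{lemma}\label{lflux}
(1) Admissibility of $\gamma$ is a closed condition on $\bx$. Moving any $x_i$ in the direction $w_i$ preserves the moment and increases no flux. The function $\Phi(\gamma,\bx+t\gamma)$ is nonincreasing in $t$.

(2) If $\gamma$ is admissible, then $\Phi(\gamma,\bx)\ge\sum|w_i|\ge2$. Hence sums of admissible charges are admissible charges, and the summands of a given charge, taken over all $\bx$, form a finite set.

(3) Suppose that $\gamma$ has zero flux for all half-planes whose boundary is close to some line through $x_k$. Then $\delta_k=0$ for each summand $\delta$. This applies if $x_k$ is outside the convex hull of $\{x_i:w_i\ne0\}$.

(4) If all components of $\gamma$ are parallel to $u$, then so are those of its summands.
\end{lemma}

{\bf Proof.} (1) A half-plane can be shrunk, without changing the flux, so that its boundary misses $\bx$. So a negative flux persists nearby. The moving point can enter $H$ only if $\ell(w_i)<0$, and can leave it only if $\ell(w_i)>0$. The function $-\Phi$ is the derivative along $\gamma$ of the convex function $\sum_{i<j}|x_i-x_j|$.

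(2) Order the points by a generic $\ell$, and let $\phi_k\ge0$ be the partial sums of the $\ell(w_i)$. Then $\sum_{i<j}\ell(w_i-w_j)=2\sum\phi_k\ge\sum|\ell(w_i)|$. Averaging over unit $\ell$ gives the inequality. The consequences follow since $\Phi$ is additive in $\gamma$ and bounded in $\bx$.

(3) We have $0\le\phi_H(\delta,\bx)\le\phi_H(\gamma,\bx)$. So, for an open set of forms $\ell$, the number $\ell(\delta_k)$ is a difference of two vanishing fluxes.

(4) Let $\ell_0(u)=0$, and order the points by $\ell=\ell_0+\eps\ell_1$, where $\ell_1(u)\ne0$ and $\eps\to0^+$. For each initial segment $S$ we have $0\le\sum_S\ell(\delta_i)\le\sum_S\ell(w_i)\to0$. Hence $\ell_0(\delta_i)=0$ for all $i$.
\proofend

\subsection{Generic configurations}
We call $\bx=(x_1,\dots,x_n)$ {\it generic} if no charge has zero moment at $\bx$. This excludes countably many hyperplanes.

Let $E$ be an edge of a branch over $\bx$, with directing vector $v$. Consider the leaves that precede $E$ and lie over $x_i$, and let $w_i$ be the sum of the directing vectors at these leaves. The {\it charge of} $E$ is $\gamma(E)=(-v,w_1,\dots,w_n)$, indexed by $\{0,\dots,n\}$. The charge $\gamma(\cT)$ of a branch $\cT$ is the sum of the charges of its ends.

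\begin{lemma}\label{lgen}
Let $\bx$ be generic.

(1) For charges with zero moment at $(x_0,\bx)$, each linear relation between the components $w_0$ holds for the charges themselves. The components $w_0$ of finitely many admissible charges lie in an open half-plane.

(2) Only the leaves of a branch are mapped to points of $\bx$. If $x_0$ is the image of any other point of an edge $E$, then $\gamma(E)$ is admissible at $(x_0,\bx)$.

(3) There are finitely many branches of a given charge over $\bx$, and finitely many regular curves of a given degree through $\bx$. Their directing vectors are bounded independently of $\bx$.
\end{lemma}

{\bf Proof.} (1) An integral combination with $w_0=0$ vanishes by genericity. By Lemma \ref{lflux}(2), a nontrivial nonnegative combination of admissible charges cannot vanish.

(2) Consider the part of the branch that precedes the given point. Balancing shows that the moment is zero. It also shows that, for generic $H$, the flux is the sum of $|\ell(v')|$ over the directing vectors $v'$ of the edges of this part that cross $\partial H$. If $x_0=x_j$, add $w_0$ to $w_j$. The result is zero by genericity, so all fluxes vanish, which is impossible.

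(3) The same formula for horizontal and vertical lines bounds the directing vectors and the number of leaves. So there are finitely many combinatorial types. Each has at most one realization, because two of the edges entering a finite unmarked vertex are not parallel.
\proofend

\section{Two-parameter count of plane marked tropical curves}

\subsection{Weights}
We work over $\Q(a,b)$ and put $c=(ab)^{-1}$. Set
$$\{x\}=x-x^{-1},\qquad [m]_x=\frac{\{x^m\}}{\{x\}},\qquad \kappa_m=\{a^m\}\{b^m\}\{c^m\}.$$
For a {\it color} $d\in\{a,b,c\}$, put
$$\eta_d=\frac{\kappa_1}{\{d\}},\qquad \rho_d(m)=\frac{[m]_b[m]_c}{m\,[m]_d}.$$
Let $T_d$ be the algebra with basis $z^v$, $v\in\Z^2$, and product $z^uz^v=d^{\,u\wedge v}z^{u+v}$. Fix colors $\bd=(d_1,\dots,d_n)$ and put $d_0=a$. In $T_{d_0}\otimes\dots\otimes T_{d_n}$ we have
$$z^\gamma z^{\gamma'}=\langle\gamma,\gamma'\rangle z^{\gamma+\gamma'},\qquad
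\langle\gamma,\gamma'\rangle=\prod_{i=0}^nd_i^{\,w_i\wedge w_i'}.$$

Let $C$ be a regular curve through a generic $\bx$, and let $V$ be an unmarked vertex whose incoming edges have charges $\gamma_1,\dots,\gamma_k$. Take central variables $\eps_j$ with $\eps_j^2=0$, and put
$$\Pi_V=(1+\eps_1z^{\gamma_1})\cdots(1+\eps_kz^{\gamma_k}),\qquad
\eps_J=\prod_{j\in J}\eps_j,\qquad\gamma_J=\sum_{j\in J}\gamma_j .$$

If $V$ is finite, number the incoming edges so that their directing vectors go counterclockwise. By induction on $|J|$, there is a unique factorization
\begin{equation}\label{evertex}
\Pi_V=\prod_{\emptyset\ne J\subset\{1,\dots,k\}}\big(1+\{a\}^{|J|-1}\mu_J\,\eps_Jz^{\gamma_J}\big),
\end{equation}
where the factors are ordered clockwise by the corresponding sums of directing vectors. By Lemma \ref{lgen}(1), these orders make sense and factors with the same direction commute. Put $\mu(V)=\mu_{\{1,\dots,k\}}$. In particular,
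$$\mu(V)=\frac{\{\langle\gamma_1,\gamma_2\rangle\}}{\{a\}}\qquad\text{if $V$ is trivalent.}$$

If $V$ is at infinity, number its ends from left to right, looking towards $V$. Define $\{a\}^{k-1}\mu(V)$ as the coefficient of $\eps_1\cdots\eps_kz^{\gamma_1+\dots+\gamma_k}$ in $\log\Pi_V$. Thus $\mu(V)=1$ if $k=1$.

Let $w_{ij}$ be the $i$-th component of the charge of the branch containing $\infty_j$. The {\it weight} of $C$ is
\begin{equation}\label{eweight}
W_\bd(C)=\frac{\prod_j[\wt v_j]_a}{|\Aut C|}\ \prod_{V\notin\bp}\mu(V)\ \prod_{i=1}^n\Big(\eta_{d_i}^{\,k_i-2}\;d_i^{\,\sum_{j<j'}w_{ij}\wedge w_{ij'}}\prod_{E\ni p_i}\rho_{d_i}(\wt E)\Big).
\end{equation}

\subsection{The invariants}

\begin{theorem}\label{t1}
For each degree $\Delta$, each $n\ge1$ and each $\bd\in\{a,b,c\}^n$, the sum
$$N(\Delta,\bd)=\sum_CW_\bd(C)$$
over the regular curves of degree $\Delta$ with $h(\bp)=\bx$ does not depend on the generic configuration $\bx$. It belongs to $\Q[a^{\pm1},b^{\pm1}]$. Moreover, $\sigma N(\Delta,\bd)=N(\Delta,\sigma\bd)$ for every permutation $\sigma$ of $a,b,c$.
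\end{theorem}

The sum runs over curves of all genera, and it may depend on the order of $\Delta$.

Now let $g,n_v,n_e\ge0$ satisfy $2n_v+n_e=|\Delta|+g-1$, and put $n=n_v+n_e$. For $S\subset\{1,\dots,n_v\}$, let $\bd(S)$ give the color $a$ to the points in $S$ and the color $b$ to all other points. The {\it two-parameter broccoli weight} of a regular curve is
$$\RB_{a,c}(C)=\omega^{-n_v}\sum_S(-1)^{|S|}\,W_{\bd(S)}(C),\qquad\omega=\{c\}\{a/b\}.$$
Let $\mu^\circ(V)$ be obtained from $\mu(V)$ by replacing $d_1,\dots,d_n$ by $1$. For a finite trivalent vertex of Mikhalkin multiplicity $\nu$, this is the Block--G\"ottsche weight $[\nu]_a$. Put
$$[\nu]^+=\frac{a^\nu+a^{-\nu}}{a+a^{-1}},\qquad
f(m)=\frac1{\{a^2\}}\left(\frac{a+a^{-1}}{\{a\}}-m\,\frac{a^m+a^{-m}}{\{a^m\}}\right).$$

\begin{theorem}\label{t2}
(1) The sum $\RB_{a,c}(\Delta,g,(n_v,n_e))=\sum_C\RB_{a,c}(C)$ does not depend on the generic configuration $\bx$, and is a Laurent polynomial in $a,c$.

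(2) Each $\RB_{a,c}(C)$ is regular at $c=1$. It vanishes there unless all vertices at infinity are univalent, $k_i=2$ for $i>n_v$, and $k_i\le3$ for $i\le n_v$. In that case
\begin{equation}\label{elimit}
\RB_{a,1}(C)=\frac{\prod_j[\wt v_j]_a}{|\Aut C|}\prod_{V\notin\bp}\mu^\circ(V)\prod_{k_i=3}[\nu_i]^+\prod_{i\le n_v,\ k_i=2}f(m_i),
\end{equation}
where $\nu_i$ is the Mikhalkin multiplicity of $p_i$ and $m_i$ is the weight of the edges at $p_i$.

(3) Let $\Delta$ span $\R^2$ and let $y=a^2$. Up to the normalization of the ends, $\RB_{a,1}(\Delta,g,(n_v,n_e))$ is the Block--G\"ottsche invariant if $n_v=0$, the G\"ottsche--Schroeter invariant if $g=0$, and the Schroeter--Shustin invariant if $g=1$ and $n_v>0$.
\end{theorem}

The normalization in (3) depends only on $\Delta$. One divides by the number of permutations preserving $\Delta$, and replaces each factor $[\wt v_j]_a$ by the factor that the cited invariant assigns to an end. For primitive $\Delta$ all these factors equal $1$.

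\section{Proof of Theorem \ref{t1}}

In Sections \ref{stwo}--\ref{sexist} we construct a wall structure on the space of colored configurations. In Section \ref{stree} we add an auxiliary point $x_0$ and show that the walls it meets count branches. Sending $x_0$ far away then gives the invariance.

\subsection{An identity for two points}\label{stwo}
In $T_d$ put $P_v=z^v/\{d^{\wt v}\}$ for $v\ne0$. For primitive $u$, define $\theta_{ku}$ by
$$\sum_{k\ge0}\theta_{ku}s^k=\exp\sum_{m\ge1}\frac{\kappa_m}mP_{mu}s^m=1+\frac{\eta_d\,sz^u}{(1-dsz^u)(1-d^{-1}sz^u)}.$$
The second equality holds because $\kappa_m/\{d^m\}=d^m+d^{-m}-(d'/d'')^m-(d''/d')^m$, where $d',d''$ are the other two colors. Thus $\theta_{ku}=\eta_d[k]_dz^{ku}$ for $k\ge1$. For $u\wedge v=1$ and $k\in\Z$ we get
\begin{equation}\label{erel}
[P_{ku},P_v]=\sgn(k)P_{v+ku}\quad(k\ne0),\qquad\kappa_1[P_{ku-v},P_v]=\sgn(k)\,\theta_{ku}.
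\end{equation}

Take the tensor product of two such algebras, of any colors. The {\it position} of $z^{w'}\otimes z^{w''}$ is $(w'-w'')/2$. We multiply series in which $w'+w''$ is fixed and the positions lie in a translate of a common strictly convex cone. Put
$$R_u=\exp\sum_{m\ge1}\frac{\kappa_m}mP_{mu}\otimes P_{-mu},\qquad D_w=P_w\otimes1+1\otimes P_w .$$
For primitive $u,w$ with $|u\wedge w|\le1$, define $F^\pm_u(w)$ as follows. If $u\wedge w=0$, both equal $D_w$. If $u\wedge w=1$, then
$$F_u^+(w)=\sum_{k\ge0}P_{w+ku}\otimes\theta_{-ku}+1\otimes P_w,\qquad
F_u^-(w)=P_w\otimes1+\sum_{k\ge0}\theta_{ku}\otimes P_{w-ku}.$$
If $u\wedge w=-1$, the two right-hand sides are exchanged. By (\ref{erel}), the first infinite sum is the conjugate of $P_w\otimes1$ by $R_u^{\,u\wedge w}$, and the second is the conjugate of $1\otimes P_w$ by $R_u^{-u\wedge w}$. Hence, for either sign in $F_u$,
\begin{equation}\label{eF}
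R_uF_u^-(w)R_u^{-1}=F_u^+(w),\qquad[D_{\pm u},F_u(w)]=\pm(u\wedge w)F_u(w\pm u),
\end{equation}
where $u\wedge w=\pm1$ in the second formula. Furthermore, for $u\wedge v=1$,
\begin{equation}\label{eEF}
\kappa_1[F_u(ku-v),F_u(v)]=\sgn(k)\sum_{j\ \text{from $0$ to $k$}}\theta_{ju}\otimes\theta_{(k-j)u}.
\end{equation}
Indeed, the infinite sums in the two factors commute, being simultaneously conjugate to commuting elements. By (\ref{erel}), what remains is
$$\sum_{j\ge0}\sgn(k+j)\,\theta_{(k+j)u}\otimes\theta_{-ju}+\sum_{j\ge0}\sgn(k-j)\,\theta_{ju}\otimes\theta_{(k-j)u},$$
which reduces to the right-hand side of (\ref{eEF}).

For $u\wedge v=1$, let $S_{u,v}$ be the product of the $R_e$ over the primitive $e$ in the open cone spanned by $u,v$. The factors are ordered by direction, with those nearer to $v$ on the left.

\begin{lemma}\label{ltwo}
(1) $S_{u,v}F_u^+(w)S_{u,v}^{-1}=F_v^-(w)$ for $w=\pm u,\pm v$.

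(2) $S_{u,v}D_{mu}S_{u,v}^{-1}=(S_{v,-u}R_v)^{-1}D_{mu}(S_{v,-u}R_v)$ for all $m\ge1$.
\end{lemma}

{\bf Proof.} (1) Write $S=S_{u,v}$, and call $SF_u^+(w)S^{-1}-F_v^-(w)$ the {\it error}. Write positions as $\alpha u+\beta v$. The map $z^{w'}\otimes z^{w''}\mapsto z^{-w''}\otimes z^{-w'}$ exchanges the errors for $w$ and $-w$, as well as the two colors. The anti-automorphism induced by $u\leftrightarrow v$ exchanges the errors for $u$ and $v$, up to sign and conjugation by $S$. So it suffices to prove each estimate below for $w=u$.

{\it Step 1. All terms of an error have $\alpha,\beta\ge3/2$.} The terms of $S-1$ have $\alpha,\beta\ge1$. Those with $\alpha=1$ or $\beta=1$ are $\kappa_1P_e\otimes P_{-e}$, where $e=u+kv$ or $e=ku+v$. Hence the part of $SD_uS^{-1}-D_u$ with $\alpha<3/2$ is
$$\kappa_1\sum_{k\ge1}P_{u+kv}\otimes[P_{-u-kv},P_u]=\sum_{k\ge1}P_{u+kv}\otimes\theta_{-kv}.$$
The part with $\beta<3/2$ is
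$$\kappa_1\sum_{k\ge1}\big(P_{ku+v}\otimes P_{-(k-1)u-v}-P_{(k+1)u+v}\otimes P_{-ku-v}\big)=P_{u+v}\otimes\theta_{-v}.$$
Both agree with the corresponding parts of $F_v^-(u)-D_u$.

{\it Step 2.} Suppose that some error is nonzero, and let $q$ be the least value of $\alpha+\beta$ on the terms of all errors. By $SL_2(\Z)$-symmetry, $q$ does not depend on the basis. Put $e=u+v$, so that $S=S_{e,v}R_eS_{u,e}$. By Step 1, the errors for the bases $(u,e)$ and $(e,v)$ have $\alpha+\beta\ge q+3/2$ in the coordinates of $(u,v)$.

Up to such terms, conjugation by $R_eS_{u,e}$ takes $D_u$ to $F_e^+(u)=-[F_e^+(e),F_e^+(-v)]$. The terms of $F_v^-(e)$ and $F_v^-(-v)$ have $\alpha+\beta\ge-1$. So further conjugation by $S_{e,v}$ gives $-[F_v^-(e),F_v^-(-v)]=F_v^-(u)$, up to terms with $\alpha+\beta\ge q+1/2$. This contradicts the choice of $q$.

(2) The right-hand sides of (\ref{eEF}) for $k>0$ are the coefficients of $\exp\sum_m\frac{\kappa_m}mD_{mu}s^m$. So (\ref{eF}) and (\ref{eEF}) express $D_{mu}$ as a noncommutative polynomial in $F_u^+(u)$, $F_u^+(v)$, $F_u^+(-v)$. The commutator formulas remain true, as written, with $F_{-u}$ in place of $F_u$: for (\ref{eEF}), replace $(u,v,k)$ by $(-u,ku-v,-k)$. Hence $D_{mu}$ is the same polynomial in $F_{-u}^-(u)$, $F_{-u}^-(v)$, $F_{-u}^-(-v)$. By (1) and (\ref{eF}), both sides of (2) equal this polynomial in $F_v^-(u)$, $F_v^-(v)$, $F_v^-(-v)$.
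\proofend

\subsection{Wall structures}\label{swall}
Let $I$ be a finite colored set. We work in $\bigotimes_{i\in I}T_{d_i}$, and a superscript $(i)$ indicates the $i$-th factor. Let $G$ be a series with constant term $1$ in the charges admissible at $\bx$. For each $\bx'$ there is a unique factorization $G=G_-G_0G_+$ into such series whose nonconstant terms have, respectively, negative, zero and positive moment at $\bx'$. It is found by induction on $\Phi$. Put $\pi_{\bx'}G=G_0$.

Given functions $\Omega_\gamma:X_\gamma\to\Q(a,b)$, let $J_\gamma(\bx,\bx')$ be the coefficient of $z^\gamma$ in
$$\log\pi_{\bx'}\exp\sum_\delta\Omega_\delta(\bx)z^\delta,$$
where $\delta$ runs over the summands of $\gamma$ at $\bx$. This coefficient vanishes if all these $z^\delta$ commute. The functions form a {\it wall structure} (cf.\ \cite{KS}) if the following conditions hold.
\begin{itemize}
\item[(W1)] $\Omega_\gamma$ vanishes where $\gamma$ is not admissible.
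\item[(W2)] For an admissible pair charge with $w_i=-w_j=mu$, where $u$ is primitive and $m\ge1$, we have $\Omega_\gamma z^\gamma=\frac{\kappa_m}mP^{(i)}_{mu}P^{(j)}_{-mu}$.
\item[(W3)] For each $\bx\in X_\gamma$, we have $\Omega_\gamma(\bx')=\Omega_\gamma(\bx)+J_\gamma(\bx,\bx')$ for all $\bx'\in X_\gamma$ near $\bx$.
\end{itemize}
Put $G_\bx=\exp\sum_\gamma\Omega_\gamma(\bx)z^\gamma$. Then (W3) says that any given coefficient of $G_{\bx'}$ agrees with that of $\pi_{\bx'}G_\bx$ for $\bx'$ near $\bx$.

If $\bx''$ is close to $\bx'$, then, on any given finite set of charges, the factorization for $\bx''$ is obtained from that for $\bx'$ by factoring the middle term. This has two consequences.

{\it Continuation.} Suppose that the functions of the summands of $\gamma$ are given and satisfy (W1)--(W3). Then the solutions of (W3) for $\gamma$ near $\bx$ are exactly the functions $\text{const}+J_\gamma(\bx,\cdot)$. So a local solution continues uniquely along paths, and the result depends only on the homotopy class of the path.

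{\it Transport.} Consider a convex set of configurations. Suppose that the charges occurring on it have an additive degree with positive integer values, and that, in each degree, locally only finitely many charges occur. Work modulo terms of degree $>q$. The local functions $\bx'\mapsto(G_\bx)_+$ then differ locally by constant right factors, so they glue to a function $Y$ on the convex set. We call $Y(\bx')Y(\bx)^{-1}$ the {\it transport} from $\bx$ to $\bx'$. Along a segment on which all moments that occur are increasing, it is the product of the elements $G$ encountered, with later ones on the left.

\subsection{A model for three points}
Let $I=\{1,2,3\}$, $u=(1,0)$, $v=(0,1)$. Consider the charges
$$\delta(\alpha,l,k)=\big((\alpha,l),\,(k-\alpha,-l),\,(-k,0)\big),\qquad l,k\ge0,$$
of degree $l+k>0$. Write $x_i-x_3=(\xi_i,\zeta_i)$. Where $\zeta_1<\zeta_2$, the moment of $\delta(\alpha,l,k)$ equals
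\begin{equation}\label{est}
(\zeta_2-\zeta_1)(\alpha-ls-kt),\qquad s=\frac{\xi_2-\xi_1}{\zeta_2-\zeta_1},\quad t=\frac{\zeta_2}{\zeta_2-\zeta_1}.
\end{equation}
We define functions $\Omega'_\delta$ on the lines $\alpha=ls+kt$ of the $(s,t)$-plane by induction on the degree. They satisfy (W3), where all charges of this family with zero moment are allowed as summands. If $lk=0$, let $\Omega'_\delta$ be the constant in (W2) for a pair charge, and zero otherwise. If $lk>0$, let $\Omega'_\delta$ be the solution that vanishes for $t<0$. It exists because, for $t<0$, only summands with $k=0$ have nonzero functions.

\begin{lemma}\label{lstrip}
If $lk>0$, then $\Omega'_\delta$ also vanishes for $t>1$.
\end{lemma}

{\bf Proof.} Assume this in degrees $<q$, and work modulo degree $>q$. For $\delta$ of degree $q$ with $lk>0$, the function $\Omega'_\delta$ is a constant $e_\delta$ on $t>1$.

For irrational $s$, let $B(s)$ be the transport from $(s,2)$ to $(s,-1)$. Its part with $l=0$ is
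$$B_0=\exp\sum_m\frac{\kappa_m}mD_{mu}\otimes P_{-mu},$$
and its other terms satisfy $|\alpha-ls|\le2q$. For $s'<s$, let $R$ be the transport from $(s,-1)$ to $(s',-1)$. It is the ordered product of the $R_{(\alpha,l)}$ with $s'<\alpha/l<s$. Going around the rectangle gives
$$B(s')=RB(s)R^{-1}-\sum e_\delta z^\delta,$$
where the sum is over the lines that cross $t=2$ between $s'$ and $s$.

Fix an irrational $s_0\in(0,1/q)$. Take $s'=s_0$ and let $s\to+\infty$. The terms of $R^{\pm1}$ have $\alpha\ge0$, whereas those of $B(s)-B_0$ have $\alpha\to+\infty$. So each coefficient stabilizes, and
$$B(s_0)=S_{u,v}B_0S_{u,v}^{-1}-\sum_{\text{right of }s_0}e_\delta z^\delta .$$
Similarly, taking $s=s_0$ and letting $s'\to-\infty$ gives
$$B(s_0)=(S_{v,-u}R_v)^{-1}B_0(S_{v,-u}R_v)+\sum_{\text{left of }s_0}e_\delta z^\delta .$$
The two conjugates of $B_0$ coincide by Lemma \ref{ltwo}(2). Hence all $e_\delta$ vanish.
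\proofend

\subsection{Existence of the wall structure}\label{sexist}

\begin{proposition}\label{pwall}
For each finite colored set $I$ there is a wall structure on $X$. On the configurations contained in a given open disc, it is the only one.
\end{proposition}

{\bf Proof.} For pair charges, (W1) and (W2) define $\Omega_\gamma$, and (W3) holds by Lemma \ref{lflux}(4). For other charges we construct $\Omega_\gamma$ on
$$X_\gamma(K)=\{\bx\in X_\gamma:\Phi(\gamma,\bx)<K\}$$
by induction on $K$, simultaneously for all $\gamma$. For $K=2$ we take zero. At a point of $X_\gamma(K+1)$ all summands have $\Phi<K$, so continuation is available on $X_\gamma(K+1)$.

{\it Step 1. Uniqueness.} Since $\gamma$ is not a pair charge, each diagonal $\{x_i=x_j\}$ meets the hyperplane $\{M_\gamma=0\}$ in codimension two. So, for a dense set of $\bx\in X_\gamma(K+1)$, the ray $\bx+t\gamma$, $t\ge0$, misses the diagonals. By Lemma \ref{lflux}, it stays in $X_\gamma(K+1)$, and $\gamma$ is not admissible for large $t$, when $\Phi<0$. Two solutions of (W3) differ by a locally constant function, so at most one of them satisfies (W1).

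The same argument works in a disc. Indeed, once a moving point leaves the convex hull of $\bx$, a half-plane that contains it and misses this hull has negative flux. Note also that, by uniqueness and Lemma \ref{lflux}(4), $\Omega_\gamma=0$ if all components of $\gamma$ are parallel.

{\it Step 2. Reduction to small loops.} It remains to show that continuation along a path $\sigma$ in $X_\gamma(K+1)$ with non-admissible endpoints takes zero to zero. Then $\Omega_\gamma$ is defined by continuing zero from any non-admissible point.

Take $\sigma$ piecewise linear, and consider the surface $\sigma+t\gamma$, $0\le t\le t_0$, with $t_0$ large. On its three sides other than $\sigma$, the charge $\gamma$ is not admissible. Away from the diagonals, the surface lies in $X_\gamma(K+1)$. After a small generic translation of $\sigma$, it meets the diagonals transversally in finitely many points, each generic in some $\{M_\gamma=0,\ x_i=x_j\}$. So it suffices to prove that the monodromy around the diagonal is trivial near such a point $\bx^*$.

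Let $\Phi'$ be $\Phi$ without the term of the pair $i,j$. That term is at most $|w_i-w_j|$, with equality just before the collision. Hence
\begin{equation}\label{elevel}
\Phi'(\gamma,\bx^*)+|w_i-w_j|<K+1 .
\end{equation}
This inequality implies that all points of $X_\gamma$ near $\bx^*$ lie in $X_\gamma(K+1)$.

Regard $\bx^*$ as a configuration of $|I|-1$ points. Let $\overline\gamma$ be the charge obtained by merging $w_i,w_j$ into $w_i+w_j$; it is nonzero since $\gamma$ is not a pair charge. If $\overline\gamma$ is not admissible at $\bx^*$, then $\gamma$ is not admissible nearby, and the monodromy is trivial.

{\it Step 3. Suppose that $\overline\gamma$ is not a pair charge.} Move the double point with velocity $(w_i+w_j)/2$, and each other point $x_k$ with velocity $w_k$. This preserves the moment. It also preserves (\ref{elevel}), by the convexity argument of Lemma \ref{lflux}(1). Since $\bx^*$ is generic, no further collision occurs, so the monodromy does not change. Eventually $\overline\gamma$ has a negative flux. Hence the monodromy is trivial.

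{\it Step 4. Suppose that $\overline\gamma$ is a pair charge and $w_i+w_j=0$.} Let $w_k=-w_l$ be the other two nonzero components. By genericity, the line through $x_k^*,x_l^*$ contains no other point of $\bx^*$. Let $\delta$ be a summand of $\gamma$ at a nearby $\bx$. By Lemma \ref{lflux}(3), it is supported on $i,j,k,l$.

The lines separating the two pairs give $\delta_i+\delta_j=\delta_k+\delta_l=0$. The lines close to the line $x_kx_l$ that separate $x_k$ from $x_l$ show that $\delta_k$ is parallel to $x_l-x_k$. The moment condition then shows that $\delta_i$ is parallel to $x_j-x_i$. So all summands at $\bx$ commute, $J_\gamma=0$, and the monodromy is trivial.

{\it Step 5. The remaining case.} Now $\gamma$ has three nonzero components, and $\overline\gamma$ is an admissible pair charge. If the components are parallel, then $J_\gamma=0$. Otherwise, after renumbering and an $SL_2(\Z)$ change of coordinates, $\gamma$ is a model charge with $l,k>0$, and $x_3^*-x_1^*=x_3^*-x_2^*\in\R_{>0}u$. No other point lies on the line $x_1^*x_3^*$.

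Let $\delta$ be any model charge with $l,k>0$. The following facts hold on $X_\delta$ in a neighborhood of $\bx^*$ that depends on $\delta$.

(i) {\it The charge $\delta$ is admissible exactly when $\zeta_1<\zeta_2$ and $0\le t\le1$.} Horizontal half-planes force $\zeta_1\le\zeta_2$. If a horizontal line separated $x_3$ from $x_1,x_2$, a small tilt of it would give a negative flux. The case $\zeta_1=\zeta_2=0$ is excluded by the moment condition. Conversely, if $\zeta_1<\zeta_2$ and $0\le t\le1$, the rays from $x_1,x_2$ along $\delta_1,\delta_2$ meet on the horizontal line through $x_3$, to the left of $x_3$. The resulting tripod shows that all fluxes are nonnegative.

(ii) {\it All summands $\delta'$ of $\delta$ are model charges.} They belong to a finite set, and by Lemma \ref{lflux}(3) they are supported on $1,2,3$. The half-planes that contain $x_3^*$ but not $x_1^*$ give $\delta'_3\in\Z_{\le0}u$. A horizontal line between $x_1$ and $x_2$ shows that $\delta'_1$ has nonnegative ordinate.

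Pull $\Omega'_\delta$ back by (\ref{est}), and extend it by zero to $\zeta_1\ge\zeta_2$. By (i) and Lemma \ref{lstrip}, this function satisfies (W1). We claim that it equals $\Omega_\delta$ on $X_\delta(K)$ near $\bx^*$. For model charges with $lk=0$, the equality $\Omega'=\Omega$ on $\zeta_1<\zeta_2$ is already known. By (ii) and induction on the degree, the two functions solve the same equation (W3), so their difference is locally constant. The ray $\bx+t'\delta$ leaves the admissible set just after time $t'=\zeta_2/l$, while it is still close to $\bx^*$. So the difference vanishes, as in Step 1.

Apply the claim to the summands of $\gamma$. It shows that the pull-back of $\Omega'_\gamma$ is a single-valued solution of (W3) on all of $X_\gamma$ near $\bx^*$. Hence the monodromy is trivial.
\proofend

\subsection{Walls and branches}\label{stree}
From now on $I=\{0,\dots,n\}$, with colors $d_0=a,d_1,\dots,d_n$. Let $\bx=(x_1,\dots,x_n)$ be generic. For a branch $\cT$ over $\bx$, put
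$$W(\cT)=\frac1{\{a\}\,|\Aut\cT|}\prod_V\mu(V)\prod_{\text{leaves}}\eta_{d_i}\rho_{d_i}(m).$$
Here $V$ runs over the vertices other than leaves, and the factor shown corresponds to a leaf over $x_i$ whose edge has weight $m$.

\begin{lemma}\label{ltree}
Let $\gamma$ be a charge with $w_0=-v\ne0$, and let $L_\gamma$ be the line of points $x_0$ where its moment vanishes. For $x_0$ outside a discrete subset of $L_\gamma$, the value $\Omega_\gamma(x_0,\bx)$ is the sum of $W(\cT)$ over the branches of charge $\gamma$ that have a single end, and whose end passes through $x_0$.
\end{lemma}

{\bf Proof.} Orient $L_\gamma$ by $v$. For $x_0\notin\bx$, we compare the values of both functions just before and just after $x_0$. All of them vanish if $\gamma$ is not admissible at $(x_0,\bx)$.

Fix three pairwise independent integral linear forms $\ell$. Let $\psi(\gamma,x_0)$ be the sum of the fluxes out of the $6n$ half-planes $\{\pm\ell<\pm\ell(x_i)\}$, $i\ge1$. This integer is additive in $\gamma$, and does not increase when $x_0$ moves backwards along $L_\gamma$. It is positive on admissible charges. Indeed, for each $i\ge1$ at least two of the forms distinguish $x_i$ from all other points, so $\psi=0$ would force $w_i=0$. We use induction on $\psi$.

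If $\gamma$ is a pair charge, the flux formula shows that the only branch in question is a ray. Its weight $\kappa_m/(m\{a^m\}\{d_i^m\})$ agrees with (W2).

Otherwise $L_\gamma$ misses $\bx$, and both functions vanish far back along $L_\gamma$. It suffices to compare their jumps at $x_0$ and at the earlier points. Let $\Omega^-_\delta$ and $\Omega^+_\delta$ denote the values before and after such a point $p$. Applying (W3) at points near $p$ gives
$$G_{(p,\bx)}=\prod_{\text{counterclockwise}}\exp(\Omega^-_\delta z^\delta)=\prod_{\text{clockwise}}\exp(\Omega^+_\delta z^\delta),$$
where the factors are ordered by the direction of $-\delta_0$. For the summands $\delta$ of $\gamma$, the induction hypothesis expresses $\Omega^-_\delta$ as a sum over branches arriving at $p$.

Treat the weights of these branches as independent variables. By polarization, the coefficient of $\prod W(\cT)^{n_\cT}/n_\cT!$ in $\Omega^+_\gamma$ is the multilinear coefficient $\{a\}^{k-1}\mu_{\{1,\dots,k\}}$ of (\ref{evertex}), where $k=\sum n_\cT$. The terms with $k=1$ give $\Omega^-_\gamma$. A term with $k\ge2$ vanishes if all the branches are parallel at $p$. Otherwise it is the weight of the branch obtained by joining them at $p$, the factorials accounting for the new automorphisms. So the jumps agree.
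\proofend

\subsection{Invariance}
For $v\ne0$ with $\wt v=m$, put
$$\cP_v(\bx)=\{a^m\}\sum_\cT W(\cT)\,z^{w_1}\otimes\dots\otimes z^{w_n}.$$
The sum is over all branches over $\bx$ whose charge has the form $(-v,w_1,\dots,w_n)$.

Fix any configuration $\bx^*$ of $n$ distinct points, and finitely many vectors $v$. Choose independent integral linear forms $\ell_1,\ell_2$, each injective on $\bx^*$ and nonzero on these vectors. Choose a ball $U$ around $\bx^*$ on which both orderings of the points are constant. A monomial $z^{w_1}\otimes\dots\otimes z^{w_n}$ is determined by $\sum w_i$ together with the $2n-2$ proper partial sums of the $\ell_1(w_i)$ and of the $\ell_2(w_i)$ in these orderings. Call the total of these partial sums its {\it order}.

Let $\widehat T$ be the ring spanned by the series in which $\sum w_i$ is fixed and all partial sums are bounded below. The constant term $\CT$ is a trace on $\widehat T$. By admissibility, $\cP_v(\bx)\in\widehat T$ for generic $\bx\in U$, with lower bounds independent of $\bx$.

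\begin{lemma}\label{lconj}
For generic $\bx,\bx'\in U$ we have $\cP_v(\bx')=Z\cP_v(\bx)Z^{-1}$, where $Z\in\widehat T$ is the transport from $\bx$ to $\bx'$ in the wall structure of the $n$ points.
\end{lemma}

{\bf Proof.} Let $v=mu$ with $u$ primitive, and let $u\wedge u'=1$. Consider the convex set
$$\{Lu+tu':|t|\le\sqrt L\}\times U,\qquad L\gg0 .$$
Both orderings of the $n+1$ points are constant on it. Define the degree of a charge as the sum of its $2n$ fluxes between consecutive points in these orderings, and work modulo degree $>q$. Only finitely many charges remain, and they lie in a set independent of $L$.

For large $L$, the half-planes that cut off $x_0$ show that each of these charges that is admissible somewhere on the set has $w_0=-ku$ with $k\ge0$. Its moment is $kt+O(1)$. So only charges with $w_0=0$ occur on the two faces $t=\pm\sqrt L$. By Lemma \ref{lflux}(3), these charges form a wall structure for the $n$ points in any disc whose closure avoids $x_0$. By Proposition \ref{pwall}, the transport along either face is therefore $Z$.

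Let $B(\bx)$ be the transport from $t=-\sqrt L$ to $t=\sqrt L$ over $\bx$. We have shown that $B(\bx')=ZB(\bx)Z^{-1}$. By Lemma \ref{ltree}, for large $L$ the element $B(\bx)$ is the product of the $\exp(W(\cT)z^{\gamma(\cT)})$ over the branches with a single end in the direction $u$, ordered from left to right. Polarizing again, and using the definition of $\mu$ at infinity, we get
$$\log B(\bx)=\sum_{k\ge1}P_{-ku}\otimes\cP_{ku}(\bx).$$
The lemma follows, since $q$ is arbitrary.
\proofend

The configuration space is connected and generic configurations are dense in it. So $\CT(\cP_{v_1}\cdots\cP_{v_r})$ does not depend on $\bx$.

A term of this constant term is a choice of $r$ branches whose leaves are balanced over each $x_i$. Gluing the leaves over each $x_i$ gives a disjoint union of regular curves through some of the points. Multiplying the monomials produces the powers of $d_i$ in (\ref{eweight}). Therefore
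\begin{equation}\label{eCT}
\CT(\cP_{v_1}\cdots\cP_{v_r})=\sum\ \prod_s\Big(N(\Delta_s,\bd|_{I_s})\prod_{i\in I_s}\eta_{d_i}^2\Big).
\end{equation}
The sum is over the partitions of $\Delta$ into subsequences $\Delta_s$ with zero sum, together with disjoint nonempty sets $I_s\subset\{1,\dots,n\}$. Each $N$ is computed at the corresponding subconfiguration. All factors other than $N(\Delta,\bd)$ involve fewer than $n$ points. Induction on $n$ proves the invariance in Theorem \ref{t1}.

\subsection{Symmetry and the Laurent property}

\begin{lemma}\label{lfloor}
Let $u$ be primitive, and let a generic $\bx$ tend to $(u,2u,\dots,nu)$ with $u\wedge x_1>\dots>u\wedge x_n$. For $|u\wedge v|\le1$, each coefficient of $\cP_v(\bx)$ stabilizes, and the limits are
\begin{align*}
\cP_v&=\frac{\kappa_m}m\sum_iP^{(i)}_v&&\text{if }v=\pm mu,\\
\cP_v&=\kappa_1\sum_i\sum_{k_1,\dots,k_{i-1}\ge0}P^{(i)}_{v-(k_1+\dots+k_{i-1})u}\prod_{j<i}\theta^{(j)}_{k_ju}&&\text{if }u\wedge v=1,\\
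\cP_v&=\kappa_1\sum_i\sum_{k_{i+1},\dots,k_n\ge0}P^{(i)}_{v+(k_{i+1}+\dots+k_n)u}\prod_{j>i}\theta^{(j)}_{-k_ju}&&\text{if }u\wedge v=-1.
\end{align*}
\end{lemma}

{\bf Proof.} Take $u=(1,0)$. A rising edge of a branch can be traced back to a leaf through rising edges, and a falling edge through falling ones. For a fixed charge the directing vectors are bounded. So if a rising and a falling edge entered the same vertex, two different points of $\bx$ would be at distance $O(\max|u\wedge x_i|)$, which is eventually false. Hence a branch cannot contain edges of both kinds.

If $u\wedge v=0$, all edges are horizontal. Their monomials commute, so only single rays contribute. If $u\wedge v=1$, the branch is one rising path from some $x_i$, joined by horizontal edges from the points $x_j$ with $j<i$. At the height of $x_j$, summing (\ref{evertex}) over these edges amounts to conjugation by $R_u$ in the factors $(j,0)$. As in Section \ref{stwo}, this produces the factors $\theta^{(j)}_{k_ju}$. The last case is symmetric.
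\proofend

Consider a noncommutative polynomial in the $\cP_v(\bx)$ whose coefficients tend to zero in this limit. In Lemma \ref{lconj}, all terms of $Z-1$ have positive order. So the part of lowest order of this polynomial is the same for all generic $\bx$ near the limit, and must vanish. Hence the polynomial vanishes near the limit, and then, by Lemma \ref{lconj}, for all generic $\bx$. For instance, (\ref{erel}) gives
\begin{equation}\label{ecomm}
[\cP_u,\cP_v]=\kappa_1\cP_{u+v}\qquad\text{if }u\wedge v=1 .
\end{equation}

Keeping the colors $d_1,\dots,d_n$, we may repeat the whole construction with $b$ or $c$ in the role of the distinguished variable $d_0=a$. Neither $Z$ nor the limits in Lemma \ref{lfloor} depend on this choice. Apply the preceding argument to the difference of two versions of $\cP_{mu}$. It shows that $\cP_v(\bx)$ does not depend on the choice, and by (\ref{eCT}) neither does $N(\Delta,\bd)$. This is the asserted equivariance.

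Finally, for $d_0=a$ all weights lie in $\Q(a)[b^{\pm1}]$, and for $d_0=b$ they lie in $\Q(b)[a^{\pm1}]$. The intersection of these rings is $\Q[a^{\pm1},b^{\pm1}]$. Theorem \ref{t1} is proved.
\proofend

\section{Computations}

\subsection{Evaluation at $c=1$: proof of Theorem \ref{t2}}
Fix a curve $C$. Carry out the factorizations and logarithms that define $\mu(V)$ in a free algebra, with ties between parallel directions broken in a fixed way. This writes $W_\bd(C)$ as a finite sum of terms $A\prod_i\lambda_i(d_i)$, where $A\in\Q(a)$ does not depend on $\bd$, and
\begin{equation}\label{elocal}
\lambda_i(d)=\eta_d^{\,k_i-2}\,d^{\,e}\prod_s\rho_d(\wt u_s),\qquad e=\sum_{s<t}u_s\wedge u_t .
\end{equation}
Here $u_1,\dots,u_{k_i}$ are the directing vectors at $p_i$, in an order that depends on the term. In $\RB_{a,c}(C)$, the $i$-th factor becomes $\lambda_i(b)$ for $i>n_v$, and $(\lambda_i(b)-\lambda_i(a))/\omega$ for $i\le n_v$.

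(1) The invariance follows from Theorem \ref{t1}. As a Laurent polynomial in $b$, the element $\omega$ has the four simple roots $b=\pm a^{\pm1}$. We claim that $\lambda_i(b)=\lambda_i(a)$ at each of them. For $b=a$ this is clear. For $b=\pm a^{-1}$ we have $\eta_a=\eta_b=0$ and $\rho_a^2=\rho_b^2$, which suffices. For $b=-a$ the two sides differ by the sign $(-1)^{e+\sum\wt u_s}$. This sign is $1$, since $\wt(u+v)\equiv\wt u+\wt v+u\wedge v\pmod2$ and $\sum u_s=0$.

So each $\RB_{a,c}(C)$ lies in $\Q(a)[b^{\pm1}]$. The sum of these weights, multiplied by $\omega^{n_v}$, is a Laurent polynomial by Theorem \ref{t1}. By Gauss's lemma, so is the sum itself.

(2) At $c=1$ we have $b=a^{-1}$ and
$$\rho_a=\rho_b=1,\qquad \eta_b/\{c\}=-\eta_a/\{c\}=\{a\},\qquad\omega/\{c\}=\{a^2\}.$$
So $\lambda_i(b)$ tends to $1$ if $k_i=2$, and to $0$ otherwise. The quotient $(\lambda_i(b)-\lambda_i(a))/\omega$ tends to $0$ if $k_i\ge4$. If $k_i=3$, then $e=\pm\nu_i$, and it tends to $[\nu_i]^+$. If $k_i=2$, it tends to $f(m_i)$, as one sees by differentiating $\rho_a(m)/\rho_b(m)=[m]_{ac}/[m]_a$ at $c=1$.

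These limits do not depend on the order of the $u_s$, so they factor out of the sum. What remains is the sum of the coefficients $A$, which is the product of the first two factors in (\ref{elimit}). Finally, $\mu^\circ(V)=0$ at a vertex at infinity with several ends.

(3) By (\ref{eeuler}), a curve in (\ref{elimit}) with $j$ factors $f$ has $b_1=g-j$. If $n_v=0$, we obtain the curves of genus $g$ through $|\Delta|+g-1$ generic points. They are trivalent (\cite{Mi}; see \cite[Section 2.4]{SS}), and (\ref{elimit}) is their Block--G\"ottsche weight.

Now let $g\le1$, and suppose that an unmarked vertex $V$ has $k\ge3$ incoming edges $E_s$. By Lemma \ref{lgen}(1), the relations $\sum\alpha_s\gamma(E_s)=0$ form a space of dimension $k-2$. Given a nonzero relation, multiply the directing vectors of $E_s$ and of the edges preceding it by $\alpha_s$, and all other directing vectors by $0$. This gives a nonzero $\R^2$-valued $1$-cycle. So $b_1=1$, and the support of the cycle is the unique circuit.

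No unmarked vertex preceding $V$ lies on this circuit, since all its edges would belong to the support. Hence the circuit consists of two edges from one marked vertex to $V$, and $k=3$. This is a {\it collinear cycle} in the sense of \cite{SS}. All other curves have trivalent unmarked vertices. For those without a factor $f$, formula (\ref{elimit}) is the weight used in \cite{GS,SS}. This settles $g=0$.

For $g=1$, the remaining curves are grouped by rational curves on which one point $p_i$, $i\le n_v$, lies on an edge of weight $m$. A group consists of the rational curve itself and of the curves obtained by inserting a collinear cycle between $p_i$ and an adjacent vertex $V$. Let $V$ have Mikhalkin multiplicity $\nu m$. If the edges of the cycle have weights $j$ and $m-j$, then (\ref{evertex}) gives $\mu^\circ(V)=[\nu j]_a[\nu(m-j)]_a$. Together with the factor $[0]^+$ and the automorphisms, these insertions contribute
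$$\Sigma(m,\nu)=\frac1{[2]_a}\sum_{j=1}^{m-1}[\nu j]_a[\nu(m-j)]_a=\frac{(m-1)(a^{\nu m}+a^{-\nu m})-2[m-1]_{a^\nu}}{\{a\}^2[2]_a}.$$
In \cite[Section 3.3]{SS}, the endpoints of the edge receive a joint factor, $\Psi^{(1)}$ for an end and $\Psi^{(2)}$ for a bounded edge. In our notation,
\begin{align*}
\Psi^{(1)}(m,\nu)&=\frac{2\big([\nu m-1]_a-m[\nu-1]_{a^m}-[m-1]_{a^\nu}\big)}{\{a\}^2[2]_a},\\
\Psi^{(2)}(m,\nu_1,\nu_2)&=[\nu_2m]_a\Psi^{(1)}(m,\nu_1)+[\nu_1m]_a\Sigma(m,\nu_2).
\end{align*}
Apply the identity $2\{x/t\}=\{x\}(t+t^{-1})-(x+x^{-1})\{t\}$ with $x=a^{\nu m}$ and $t=a,a^m$. It gives
$$\Psi^{(1)}(m,\nu)=f(m)[\nu m]_a+\Sigma(m,\nu).$$
So $\Psi^{(1)}$ and $\Psi^{(2)}$ are exactly the total factors of our groups. (A splitting of $\Psi^{(2)}$ into three summands also appears in \cite{SSi}.) Groups with $m=1$, which are absent from \cite{SS}, contribute nothing since $f(1)=0$.
\proofend

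\subsection{A constant term formula}

\begin{proposition}\label{palg}
Let $\Delta$ be primitive. Then $N(\Delta,\bd)$ is determined by (\ref{eCT}), where the $\cP_v$ are the series of Lemma \ref{lfloor} and their iterated commutators (\ref{ecomm}). The polynomials $N(\Delta,\bd)$ and $\RB_{a,c}(\Delta,g,(n_v,n_e))$ have integer coefficients.
\end{proposition}

{\bf Proof.} Every primitive vector is obtained from those with $|u\wedge v|\le1$ by repeatedly adding two vectors that form a basis. The constant term involves only finitely many coefficients, so we may pass to the limit. The limit series have coefficients in $\Z[a^{\pm1},b^{\pm1},\kappa_1^{-1}]$, and the $\eta_d$ are units in this ring. So $N(\Delta,\bd)$ lies in it. Integrality now follows from the Laurent property and Gauss's lemma.
\proofend

\begin{example}\label{ex1}\rm
Let $\Delta=(v_1,v_2,v_3)=((2,-1),(-1,2),(-1,-1))$, and take $(x_1,x_2)$ close to $(v_1,2v_2)$. There are three regular curves: a tripod, an elliptic curve with a vertex at $x_1$, and an elliptic curve with a vertex at $x_2$. Their weights add up to
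$$N=[3]_a+\eta_{d_1}\frac{\{a/d_1\}}{\{a\}}+\eta_{d_2}d_2=[3]_{d_1}+[3]_{d_2}-a^{-2}-b^{-2}-c^{-2}.$$
The symmetries in $d_1,d_2$ and in $a,b,c$ appear only in the total. In particular,
$$\RB_{a,c}(\Delta,0,(0,2))=a^2c^2+2+2a^{-2}c^{-2}-a^{-2}-c^{-2},\qquad\RB_{a,c}(\Delta,1,(1,1))=1 .$$
At $c=1$ the first polynomial becomes the Block--G\"ottsche invariant $y+1+y^{-1}$.
\end{example}

\subsection{There is no third parameter}
Let ${\mathbb K}\supset\Q(a)$ be an algebraically closed field. Formula (\ref{eweight}) makes sense if each point is given an arbitrary {\it type} $(d,\eta,\rho)$, where $d,\eta\in{\mathbb K}^*$, $\rho:\Z_{>0}\to{\mathbb K}$ and $\rho(1)=1$. By (\ref{elocal}) and the parity computation following it, the type $(-d,-\eta,(-1)^{m-1}\rho(m))$ gives the same weights. We identify these two types.

\begin{proposition}\label{prigid}
Suppose that a set of types gives invariant counts for $n=2$, for all degrees and all pairs of types from the set, equal or not. Then there are $b,c\in{\mathbb K}^*$ with $abc=1$ such that each of these types is $(d,\eta_d,\rho_d)$ for some $d\in\{a,b,c\}$.
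\end{proposition}

{\bf Proof.} First give both points the same type. Put $u=(1,0)$, and let $\Delta_m$ consist of $m$ copies of $u$ followed by $(1-m,1)$ and $(-1,-1)$. We compare two configurations, with $x_1-x_2$ close to $(1,1)$ and of slope, respectively, above and below $1$.

For $\Delta_2$, both configurations carry a curve with a vertex at $x_2$ whose upper horizontal end passes through $x_1$. The first also carries a curve with a vertex at $x_1$, whose two labelings contribute $\eta[2]_d$. The second carries instead two curves with both horizontal ends starting at $x_1$. They contribute $\eta\rho(2)[2]_a$ and $\eta^2/2$. Hence
$$\rho(2)[2]_a+\eta/2=[2]_d .$$

Next take the degree $(2u,(-1,1),(-1,-1))$, and omit the common factor $[2]_a$. The first configuration gives $[2]_a-\eta\{d\}/(2\{a\})$, where the second term comes from two horizontal ends joined at infinity. The second configuration gives $\rho(2)^2[2]_a+\eta\rho(2)/2$. Using the previous equation, we get
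$$\rho(2)[2]_d+\frac{\eta\{d\}}{2\{a\}}=[2]_a .$$

These two linear equations for $\rho(2)$ and $\eta$ have determinant $\{d/a\}/\{a\}$. If $d\ne\pm a$, their solution is unique. By Theorem \ref{t1}, it is the one given by the color $b$ specialized at $b=d$. If $d=\pm a$, we may assume $d=a$. Choose $b,c$ with $abc=1$ and $\{b\}\{c\}=\eta$. The first equation then gives $\rho(2)=\rho_a(2)$.

For $\Delta_m$ with $m>2$, all edges have weight at most $m$. The value $\rho(m)$ does not occur in the count for the first configuration. In the count for the second, it occurs only in the term $\eta^{m-1}[m]_a\rho(m)$. So all $\rho(m)$ are determined recursively, and the type is one of ours for some pair $b,c$.

Finally, give the points in Example \ref{ex1} two different types and exchange their positions. Since $\{a/d\}-d\{a\}=-a\{d\}$, invariance says that $\eta\{d\}$ is the same for both types. This number is $\kappa_1=\{a\}(a+a^{-1}-b/c-c/b)$. It determines $b,c$ up to their order and a common sign, and neither ambiguity changes the set of three types.
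\proofend

\begin{thebibliography}{99}
\bibitem{BlS} L. Blechman and E. Shustin, Refined descendant invariants of toric surfaces, arXiv:1602.06471.
\bibitem{BG} F. Block and L. G\"ottsche, Refined curve counting with tropical geometry, {\it Compos. Math.} {\bf 152} (2016).
\bibitem{BuS} I. Burban and O. Schiffmann, On the Hall algebra of an elliptic curve, I, {\it Duke Math. J.} {\bf 161} (2012).
\bibitem{FS} S. A. Filippini and J. Stoppa, Block--G\"ottsche invariants from wall-crossing, {\it Compos. Math.} {\bf 151} (2015).
\bibitem{GS} L. G\"ottsche and F. Schroeter, Refined broccoli invariants, arXiv:1606.09631.
\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, The tropical vertex, {\it Duke Math. J.} {\bf 153} (2010).
\bibitem{IM} I. Itenberg and G. Mikhalkin, On Block--G\"ottsche multiplicities for planar tropical curves, {\it Int. Math. Res. Not.} (2013).
\bibitem{KS} M. Kontsevich and Y. Soibelman, Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, arXiv:1303.3253.
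\bibitem{Ma} T. Mandel, Scattering diagrams, theta functions, and refined tropical curve counts, arXiv:1503.06183.
\bibitem{Me} G. M\'evel, Combinatorial G\"ottsche--Schroeter invariants in any genus, arXiv:2411.02312.
\bibitem{Mi} G. Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$, {\it J. Amer. Math. Soc.} {\bf 18} (2005).
\bibitem{Ne} A. Negu\c{t}, The $R$-matrix of the quantum toroidal algebra, arXiv:2005.14182.
\bibitem{SS} F. Schroeter and E. Shustin, Refined elliptic tropical enumerative invariants, arXiv:1604.04040.
\bibitem{SSi} E. Shustin and U. Sinichkin, Refined tropical invariants and characteristic numbers, arXiv:2408.08420.
\bibitem{SSi2} E. Shustin and U. Sinichkin, Refined enumerative invariants and mixed Welschinger invariants, arXiv:2603.11209.
\bibitem{Ze} Y. Zenkevich, Wall crossing, string networks and quantum toroidal algebras, arXiv:2512.24988.
\end{thebibliography}

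\end{document}
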